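\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof that the $Q$-System has Only One\\ Solution in Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ghat}{{\hat{\mathfrak g}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\renewcommand{\l}{\ell}
\newcommand{\w}{\omega}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bQ}{\bar Q}
\newcommand{\bP}{\bar P}
\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^\vee\rangle}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle
\begin{abstract}
Kleber proved that, for a classical Lie algebra, the quadratic
relations of Kirillov and Reshetikhin have only one solution in
characters with the prescribed highest weights.  His proof decomposes
tensor products separately in types $B$, $C$ and $D$.  We give a short
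proof which decomposes no tensor products and treats all the series at
once.  It also proves the theorem for $E_6$, $E_7$, $E_8$ and $F_4$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Write $Q_m(\l)$ for the character of $\gl_n$ whose Young diagram is a
rectangle with $\l$ rows and $m$ columns.  These characters satisfy
$$
Q_m(\l)^2 = Q_{m+1}(\l)\,Q_{m-1}(\l) + Q_m(\l-1)\,Q_m(\l+1).
$$
Every simple Lie algebra $\g$ has an analogous family of relations, its
$Q$-system.  The relations determine all the $Q_m(\l)$ from the
$Q_1(\l)$, and outside type $A$ there are infinitely many choices of the
$Q_1(\l)$ with the right highest weights.  Since the recurrence involves
a subtraction, a bad choice can lead to negative multiplicities.
Kleber \cite{K} showed that for classical $\g$ every choice but one
does.

The purpose of this paper is to give a simple reason for this.  Compare
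a solution with the known one at a highest place where they differ.
There the quadratic relations become linear, and the error grows in
proportion to $m$.  A deficit therefore ends in a negative
multiplicity.  So does a surplus, because the subtraction turns it into
a growing deficit at an adjacent node of the Dynkin diagram.

\subsection{Background}

Kirillov and Reshetikhin \cite{KR} introduced the relations for
classical $\g$, along with a combinatorial formula for a solution.  That
solution is now known, for every $\g$, to consist of the characters of
the Kirillov-Reshetikhin modules of the quantum affine algebra
$U_q(\ghat)$; see \cite{HKOTY,N,H,DK}.

Kleber's uniqueness proof is the closest earlier work, and the only
earlier proof we know.  For each of the series $B$, $C$ and $D$ he
orders the unknown multiplicities in the $Q_1(\l)$, and pins them down
one at a time by computing selected multiplicities in $Q_2(\l)$ and
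$Q_3(\l)$.  This takes formulas for products of fundamental characters,
and in type $C$ a generalized Littlewood-Richardson rule.  We keep his
idea of trapping a multiplicity between two inequalities.  By letting
$m$ grow we avoid having to compute any multiplicity at all.
Section~\ref{sec_remarks} compares the two sets of inequalities.

Dividing $Q_m(\l)$ by its leading term and looking at large $m$ is an
idea we take from Hatayama, Kuniba, Okado, Takagi and Yamada
\cite{HKOTY} and from Kuniba, Nakanishi and Tsuboi \cite{KNT}.  Their
characterizations of the Kirillov-Reshetikhin solution assume that the
unknown solution converges in a suitable sense as $m\to\infty$.  No such
assumption is available here, and our uniqueness argument does not use
those characterizations.  Like Kleber, we quote from the literature the
fact that the combinatorial formula does give a solution.  The proof
that there is no other is self-contained.

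\section{Polynomial relations}

\subsection{Definitions}

Let $\g$ be a complex simple Lie algebra of rank $n$, with simple roots
$\alpha_1,\ldots,\alpha_n$, fundamental weights $\w_1,\ldots,\w_n$, and
Cartan matrix
$C_{ab}=\pair{\alpha_b}{a}=2(\alpha_a,\alpha_b)/(\alpha_a,\alpha_a)$.
We write $a\sim b$ for adjacent nodes of the Dynkin diagram.  For
$\gamma=\sum\gamma_a\alpha_a$ we write $\gamma\succeq0$ if all the
$\gamma_a$ are nonnegative integers, and $\mu\preceq\lambda$ means
$\lambda-\mu\succeq0$.

Let $V(\lambda)$ be the irreducible character of $U_q(\g)$, or
equivalently of $\g$, with highest weight $\lambda$.  As in \cite{K}, a
{\em character with highest weight $\lambda$} is $V(\lambda)$ plus a
nonnegative integer combination of the $V(\mu)$ with $\mu\prec\lambda$.

We need one standard fact about an integer combination
$\chi=\sum n_\mu V(\mu)$.
\begin{quote}
$(*)$\quad If $\lambda$ is maximal among the weights occurring in
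$\chi$, then $\lambda$ is dominant and the coefficient of $e^\lambda$ in
$\chi$ is $n_\lambda$.
\end{quote}
Indeed, some $\mu\succeq\lambda$ has $n_\mu\neq0$.  Any maximal such
$\mu$ occurs in $\chi$ with coefficient $n_\mu$, and so equals $\lambda$.

\subsection{Relations}

The $Q$-system consists of $Q_0(a)=1$ and, for $m\geq1$ and
$1\leq a\leq n$,
\begin{equation}
\label{polyrel}
Q_m(a)^2 = Q_{m+1}(a)\,Q_{m-1}(a) +
\prod_{b\sim a}\ \prod_{j=0}^{|C_{ab}|-1}
Q_{\lfloor(|C_{ba}|m+j)/|C_{ab}|\rfloor}(b).
\end{equation}
This is the system of \cite[Section 2.2]{K}, with its three cases
written as one.  All we need to know about the double product is that
{\em the subscripts of the factors at node $b$ add up to $|C_{ba}|m$}.
In particular, if each $Q_m(a)$ has highest weight $m\w_a$, then the
product has highest weight
$\sum_{b\sim a}|C_{ba}|m\w_b=2m\w_a-m\alpha_a$.

The {\em combinatorial characters} of \cite{KR} are
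$P_m(\l)=\sum_\lambda Z(m,\l,\lambda)V(\lambda)$, where the sum is over
dominant $\lambda=m\w_\l-\gamma$ with $\gamma\succeq0$, and
\begin{align*}
Z(m,\l,\lambda)&=\sum_N\ \prod_{a,i}\binom{p_{a,i}+N_{a,i}}{N_{a,i}},\\
p_{a,i}&=\delta_{a\l}\min(i,m)-\sum_{b,j}\operatorname{sgn}(C_{ab})
\min(|C_{ab}|j,|C_{ba}|i)\,N_{b,j}.
\end{align*}
Here $N$ runs over the arrays of nonnegative integers $N_{a,i}$
($1\leq a\leq n$, $i\geq1$) with $\sum_i iN_{a,i}=\gamma_a$ for every
$a$ and with all $p_{a,i}\geq0$.  We put $Z=0$ when $\lambda$ is not
dominant.

Two properties can be read off from this definition.  First, $P_m(\l)$
is a character with highest weight $m\w_\l$.  Second,
\begin{equation}
\label{bounded}
\mbox{for fixed $\l$ and $\gamma$, the numbers
$Z(m,\l,m\w_\l-\gamma)$ are bounded as $m\to\infty$.}
\end{equation}
This is because only finitely many arrays satisfy
$\sum_i iN_{a,i}=\gamma_a$, each has finitely many nonzero entries, and
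$m$ enters $p_{a,i}$ only through $\min(i,m)\leq i$.

\section{Main Theorem}

\subsection{Statement of the Main Theorem}

The following existence statement was announced for classical $\g$ in
\cite{KR}.  For every $\g$ it is proved by combining
\cite[Theorem 8.1]{HKOTY} with \cite{N,H} and \cite{DK}; see
\cite[Section 2]{DK}.

\begin{thm}[Kirillov-Reshetikhin]
\label{thm_KR}
The combinatorial characters $P_m(\l)$ satisfy
equation~(\ref{polyrel}).
\end{thm}

In types $A$, $B$, $C$ and $D$, the next statement is Kleber's theorem
\cite[Theorem 2]{K}.

\begin{thm}
\label{thm_main}
Let $\g$ be any simple Lie algebra other than $G_2$.  If the $Q_m(\l)$
satisfy equation~(\ref{polyrel}), and each $Q_m(\l)$ is a character with
highest weight $m\w_\l$, then $Q_m(\l)=P_m(\l)$ for all $m$ and $\l$.
\end{thm}

\begin{cor}
For such $\g$, any family of finite-dimensional $U_q(\ghat)$-modules
with highest weights $m\w_\l$ whose characters satisfy
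equation~(\ref{polyrel}) decomposes under $U_q(\g)$ with multiplicities
$Z(m,\l,\lambda)$.
\end{cor}

The corollary is immediate.  To prove the theorem we establish an
inequality in section~\ref{sec_growth}, select a node of the Dynkin
diagram in section~\ref{sec_node}, and apply the inequality twice in
section~\ref{sec_proof}.  About $P$ we use only that it is a solution
with the right highest weights and that it satisfies~(\ref{bounded}).

\subsection{Linear growth}
\label{sec_growth}

Let $Q$ be as in Theorem~\ref{thm_main}.  Put $y_a=e^{-\alpha_a}$ and
$y^\gamma=e^{-\gamma}$.  Then
$$
\bQ_m(a)=e^{-m\w_a}Q_m(a) \qquad\mbox{and}\qquad
\bP_m(a)=e^{-m\w_a}P_m(a)
$$
are polynomials in $y_1,\ldots,y_n$ with constant term $1$.  They
satisfy equation~(\ref{polyrel}) with the double product multiplied by
$y_a^m$.  Let $D_m(a)=\bQ_m(a)-\bP_m(a)$, and let $E_m(a)$ be the double
product formed from $\bQ$ minus the one formed from $\bP$.  Subtracting
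the two relations at node $a$, and omitting $a$ from the notation, gives
\begin{equation}
\label{difference}
\bQ_{m-1}D_{m+1}=(\bQ_m+\bP_m)D_m-\bP_{m+1}D_{m-1}-y_a^mE_m .
\end{equation}

For $\gamma\succeq0$, let $I_\gamma\subset\Z[y_1,\ldots,y_n]$ be the
ideal generated by all the $y_i^{\gamma_i+1}$.  Working modulo
$I_\gamma$ means keeping only the monomials that divide $y^\gamma$.  In
the quotient, a polynomial with constant term $1$ is invertible, and
multiplying by it fixes $y^\gamma$.

\begin{lem}
\label{lem_growth}
Fix a node $a$, an element $\gamma\succeq0$, and integers $u,v$.
Suppose that, modulo $I_\gamma$,
$$
D_1(a)\equiv uy^\gamma,\qquad y_aE_1(a)\equiv vy^\gamma,\qquad
y_a^mE_m(a)\equiv0\quad(m\geq2).
$$
Then $D_m(a)\equiv\bigl(mu-(m-1)v\bigr)y^\gamma$ for all $m\geq1$, and
$u\geq v$.
\end{lem}

\begin{proof}
By induction, equation~(\ref{difference}) gives
$D_m(a)\equiv c_my^\gamma$, where
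$$
c_0=0,\qquad c_1=u,\qquad c_{m+1}=2c_m-c_{m-1}-\delta_{m1}v.
$$
Hence $c_m=mu-(m-1)v$ for $m\geq1$.  When $c_m\neq0$, the weight
$m\w_a-\gamma$ is maximal in $Q_m(a)-P_m(a)$, so by $(*)$ the
multiplicity of $V(m\w_a-\gamma)$ in $Q_m(a)$ is
$Z(m,a,m\w_a-\gamma)+c_m$.  If $u<v$ then $c_m\to-\infty$, and
by~(\ref{bounded}) this multiplicity is negative for large $m$, which is
impossible.
\end{proof}

\subsection{An adjacent node}
\label{sec_node}

\begin{lem}
\label{lem_node}
Suppose $\g$ is not $G_2$.  If $\beta\succ0$ and $\w_\l-\beta$ is
dominant, then $\pair{\beta}{\l}=1$, and $\pair{\beta}{k}=0$ for some
$k\sim\l$.
\end{lem}

\begin{proof}
Dominance says that $\pair{\beta}{i}\leq\delta_{i\l}$ for all $i$.  So
in $0<(\beta,\beta)=\sum\beta_i(\beta,\alpha_i)$ only the term $i=\l$
can be positive.  Thus $\beta_\l\geq1$ and $\pair{\beta}{\l}=1$.

Suppose $\pair{\beta}{k}\leq-1$ for every $k\sim\l$.  Expand
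$\beta-\alpha_\l\succeq0$ in fundamental weights and pair it with
$\w_\l$.  Since all $(\w_i,\w_\l)\geq0$, we get
$$
0\leq(\beta-\alpha_\l,\w_\l)\leq
-(\w_\l,\w_\l)+\sum_{k\sim\l}(|C_{k\l}|-1)(\w_k,\w_\l).
$$
The last sum is zero unless $\l$ is the long end of a double bond, and
then it is $(\w_k,\w_\l)$, with $k$ the short end.  In that case
$(\w_k,\w_\l)/(\w_\l,\w_\l)$ is $1/2$ in $B_n$, $(n-1)/n$ in $C_n$, and
$2/3$ in $F_4$.  So the right side is always negative, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}
\label{sec_proof}

Suppose $Q\neq P$.  Choose $\beta$ minimal such that $y^\beta$ occurs in
$D_m(a)$ for some $m$ and $a$.  The constant terms vanish, so
$\beta\succ0$.

\medskip\noindent
1. {\em The first difference is a surplus.}\\ \indent
Work modulo $I_\beta$.  By minimality, every $D_m(a)$ is an integer
multiple of $y^\beta$.  If polynomials with constant term $1$ are
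changed by multiples of $y^\beta$, their product changes by the sum of
those multiples.  So every $E_m(a)$ is also a multiple of $y^\beta$, and
$y_a^mE_m(a)\equiv0$ for $m\geq1$.  Lemma~\ref{lem_growth}, with $v=0$,
now shows that for every node $a$
$$
D_m(a)\equiv m\,u_a\,y^\beta, \qquad\mbox{with } u_a\geq0.
$$
Adding up the subscripts in the double product, we obtain
\begin{equation}
\label{product}
E_m(a)\equiv m\,v_a\,y^\beta \pmod{I_\beta},
\qquad\mbox{where } v_a=\sum_{b\sim a}|C_{ba}|\,u_b .
\end{equation}
By the choice of $\beta$, some $u_\l$ is positive, and then
$\w_\l-\beta$ is dominant by $(*)$.  Choose $k\sim\l$ as in
Lemma~\ref{lem_node}.  Note that $v_k>0$.

\medskip\noindent
2. {\em The surplus causes a deficit at $k$.}\\ \indent
Put $\gamma=\beta+\alpha_k$.  Since $y_kI_\beta\subset I_\gamma$,
equation~(\ref{product}) gives
$$
y_kE_1(k)\equiv v_ky^\gamma,\qquad y_k^mE_m(k)\equiv0\quad(m\geq2)
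\pmod{I_\gamma}.
$$
We claim that $D_1(k)\equiv0\pmod{I_\gamma}$.  If not, take a minimal
$\eta\preceq\gamma$ such that $y^\eta$ occurs in $D_1(k)$.  Then
$\w_k-\eta$ is dominant by $(*)$.  There are two possibilities, and each
contradicts this.
\begin{itemize}
\item If $\eta\preceq\beta$, then $\eta=\beta$ by the minimality of
$\beta$, and $\pair{\w_k-\eta}{\l}=-1$.
\item Otherwise $\eta_k=\beta_k+1$ and $\eta_i\leq\beta_i$ for
$i\neq k$.  Then $\pair{\eta}{k}\geq\pair{\beta}{k}+2=2$, so
$\pair{\w_k-\eta}{k}\leq-1$.
\end{itemize}
The claim follows.  Lemma~\ref{lem_growth} therefore applies to $k$ and
$\gamma$, with $u=0$ and $v=v_k$, and gives $0\geq v_k$.  But $v_k>0$.
This contradiction proves Theorem~\ref{thm_main}.\hfill$\Box$

\subsection{Remarks}
\label{sec_remarks}

The proof looks at two families of multiplicities: that of
$V(m\w_\l-\beta)$ in $Q_m(\l)$, and that of $V(m\w_k-\alpha_k-\beta)$ in
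$Q_m(k)$.  Most of the multiplicities computed in \cite{K} belong to
these families, with $m=2$ or $3$.  For example, take $\g=C_2$ with
$Q_1(1)=V(\w_1)$ and $Q_1(2)=V(\w_2)+u$, where $u>0$.  Then
$\beta=\w_2$, $\l=2$ and $k=1$, and $V((m-2)\w_1)$ has multiplicity
$1-(m-1)u$ in $Q_m(1)$.  The value $1-2u$ at $m=3$ is one of those found
in \cite{K}.  Working at a fixed $m$ requires the exact constant term of
this linear function, whereas we needed only the sign of its slope.

Lemma~\ref{lem_node} fails for $G_2$: if $\alpha_1$ is the long simple
root, then $\beta=\w_1-\w_2=\alpha_1+\alpha_2$ has $\pair{\beta}{2}=-1$.
We do not know whether the conclusion of Theorem~\ref{thm_main} holds in
that case.

\end{document}
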